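\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}

\def\a{\alpha}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\pa{\partial}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\def\ab{\underline{\alpha}}
\def\ua{\underline{a}}
\def\ue{\underline{e}}
\def\uh{\underline{h}}
\def\Lie{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cI{\mathcal{I}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\Fo{\mathring{F}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\fj{\mathfrak{j}}
\def\D{\slashed{D}}
\def\nabb{\slashed{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\an}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

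\begin{document}

\title{A short proof of decay for Maxwell-Klein-Gordon equations\\ with large Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shiwu Yang proved pointwise decay for the Maxwell-Klein-Gordon equations on $\mathbb{R}^{3+1}$ when the scalar field is initially small and the Maxwell field is of arbitrary size. We give a short proof of this theorem under the same hypotheses. After integration over spheres, the two fields satisfy the same pair of identities in $1+1$ dimensions. One choice of weights in these identities gives the decay of the energy, of the fluxes and of the local energy at once.
\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of the massless Maxwell-Klein-Gordon system on Minkowski space, with signature $(-,+,+,+)$. The unknowns are a real $1$-form $A$ and a complex function $\phi$. With $D_\mu=\pa_\mu+iA_\mu$ and $F=dA$, the equations are
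\begin{equation}\label{MKG}\tag{MKG}
\pa^\nu F_{\mu\nu}=J_\mu:=\Im(\phi\,\overline{D_\mu\phi}),\qquad \Box_A\phi:=D^\mu D_\mu\phi=0.
\end{equation}
At $t=0$ one prescribes $E_i=F_{0i}$, $H=(F_{23},F_{31},F_{12})$, $\phi_0=\phi$ and $\phi_1=D_t\phi$. Such data are \textsl{admissible} if $\dv E=\Im(\phi_0\overline{\phi_1})$ and $\dv H=0$. Their charge is
\[
q_0=\frac1{4\pi}\int_{\mathbb{R}^3}\Im(\phi_0\overline{\phi_1})\,dx .
\]

Solutions exist globally by the work of Eardley-Moncrief \cite{EM}, which Klainerman-Machedon \cite{KM} extended to finite energy data. Decay for small data with nonzero charge was studied by Shu \cite{Shu} and established by Lindblad-Sterbenz \cite{LS}; see also \cite{BMS}. Building on \cite{Y1}, Yang \cite{Y} removed the smallness of the Maxwell field, and also weakened the decay required of the derivatives of the data. Later, Yang-Yu \cite{YY} and Wei-Yang-Yu \cite{WYY} allowed both fields to be large. Those two papers assume that every derivative of the data gains a power of $|x|$, so they do not contain the result of \cite{Y}. Our aim is a simpler proof of that result.

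\bigskip

To state it, let $(t,r,\om)$ be polar coordinates and put
\[
u=\tfrac{t-r}2,\quad v=\tfrac{t+r}2,\quad u_+=1+|u|,\quad v_+=1+v,\quad r_+=1+r .
\]
Let $L=\pa_v=\pa_t+\pa_r$ and $\Lb=\pa_u=\pa_t-\pa_r$, and let $e_1,e_2$ be an oriented orthonormal frame on the spheres of constant $(t,r)$. A slash denotes the part tangent to these spheres. The null components of a $2$-form $G$ are
\[
\a_B=G(L,e_B),\quad \ab_B=G(\Lb,e_B),\quad \rho=\tfrac12G(\Lb,L),\quad \si=G(e_1,e_2).
\]
When no $2$-form is specified they refer to $F$. Let $\Om$ range over the rotations $\Om_{jk}=x_j\pa_k-x_k\pa_j$, and let $E^{df}$ be the divergence free part of $E$. The remaining part is $E^{cf}=\nabla\Delta^{-1}\Im(\phi_0\overline{\phi_1})$. For $0<\ga_0<1$ define
\begin{align*}
\cM&=\sum_{l\le2}\int_{\mathbb{R}^3} r_+^{1+\ga_0}\big(|\Om^lE^{df}|^2+|\Om^lH|^2+|\nabla^lE^{df}|^2+|\nabla^lH|^2\big)dx,\\
\cE&=\sum_{l\le2}\int_{\mathbb{R}^3} r_+^{1+\ga_0}\big(|\nabla\Om^l\phi_0|^2+|\Om^l\phi_1|^2+|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2+|\phi_0|^2\big)dx.
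\end{align*}
The quantity $\cE$ depends on the gauge. As in \cite[Section 5]{Y}, the initial spatial connection is the Coulomb potential $-\curl\Delta^{-1}H$.

\begin{thm}\label{thm}
Let $0<\ga_0<1$ and let $(E,H,\phi_0,\phi_1)$ be admissible with $\cM<\infty$. There are constants $\ep_0,C>0$, depending only on $\cM$ and $\ga_0$, such that if $\cE<\ep_0$, then for all $t\ge0$ the solution of \eqref{MKG} satisfies
\begin{align}
r_+^2(|\a|^2+\rho^2+\si^2)&\le Cv_+^{-1-\ga_0},& r_+^2|\ab|^2&\le Cu_+^{-1-\ga_0},\label{T1}\\
r_+^2(|D_L\phi|^2+|\D\phi|^2)&\le C\cE v_+^{-1-\ga_0},& r_+^2|D_{\Lb}\phi|^2&\le C\cE u_+^{-1-\ga_0},\label{T2}\\
|\phi|^2&\le C\cE\,r_+^{-1}v_+^{-1}u_+^{-\ga_0}.\label{T3}
\end{align}
In particular, for $r\ge2$ and $0\le p\le1+\ga_0$,
\begin{gather*}
|D_{\Lb}(r\phi)|^2\le C\cE u_+^{-1-\ga_0},\qquad |r\ab|^2\le Cu_+^{-1-\ga_0},\\
r^p\big(|D_L(r\phi)|^2+|\D(r\phi)|^2\big)\le C\cE u_+^{p-1-\ga_0},\qquad r^p\big(|r\a|^2+|r\si|^2\big)\le Cu_+^{p-1-\ga_0},\\
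r^{p+2}\big|\rho-q_0r^{-2}\mathbf 1_{\{t+2\le r\}}\big|^2\le Cu_+^{p-1-\ga_0}.
\end{gather*}
For $r\ge2$ and $1\le p\le 2$ we have $r^p|\phi|^2\le C\cE u_+^{p-2-\ga_0}$. For $r\le2$,
\[
|D\phi|^2+|\phi|^2\le C\cE(1+t)^{-1-\ga_0},\qquad |F|^2\le C(1+t)^{-1-\ga_0}.
\]
\end{thm}

\begin{remark}
The estimates after \eqref{T3} are those of \cite[Theorem 1]{Y}, where the bound for $\rho$ is stated only for $p<1$. The radius $2$ can be replaced by any fixed $R>0$.
\end{remark}

The proof in \cite{Y} follows the scheme of Dafermos-Rodnianski \cite{DR}. It combines an energy estimate, a local energy estimate and a hierarchy of $r^p$-weighted estimates through a pigeonhole argument. This is done for each field, and separately inside and outside a light cone. Three changes shorten the argument.

First, we shift the weight $r^p$ to $(1+r+\ep t)^{1+\ga_0}$. The shifted weight already contains the decay in time. With two small corrections it gives every energy estimate we need, for both fields and on the whole spacetime (Proposition \ref{prop:energy}). No hierarchy or pigeonhole argument remains.

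Second, we commute with all translations as well as the rotations. The pointwise bounds then follow from the Sobolev inequality at fixed time, without elliptic estimates near the origin.

Third, we sort the error terms of all orders into two classes (Lemma \ref{lem:null}). Those in the first class are, up to small terms, the product of a Maxwell component that is square integrable in spacetime and a scalar that is bounded on spheres. One application of Gronwall's inequality controls them. Those in the second class involve only lower order norms of $\phi$, so the size of their coefficients is irrelevant.

\bigskip

Several ingredients come from earlier work. Fractional weights in $u$ and $v$, the subtraction of the charge, and $L^2L^\infty$ bounds for null components were used for this system in \cite{LS}. From \cite{Y} we take the null structure of the commutators (compare \cite{Shu,LS}), the control of $\phi$ by its outgoing flux, the mixed norms along null directions, and the idea of handling the large field by Gronwall's inequality. Our pair of identities is a gauge covariant form of the inward and outward energy identities used by Shen \cite{Shen}. The corrections to our weights are in the spirit of Morawetz's multiplier and Alinhac's ghost weight \cite{Al}. Pairing translations and rotations with local energy decay goes back to Keel-Smith-Sogge \cite{KSS}; see \cite{FM} for a version with $r^p$ weights. Apart from textbook inequalities and local theory, the proof relies on two quoted results: global existence \cite{EM} and a weighted bound for singular integrals \cite{St}.

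Section \ref{sec:prelim} fixes notation and computes the commutators. Section \ref{sec:energy} proves the linear energy estimate. Section \ref{sec:decay} derives the decay estimates under a bootstrap assumption, which is closed in Section \ref{sec:boot}.

\section{Preliminaries and notations}\label{sec:prelim}

We recall the result of \cite{EM}. In the gauge $A_0=0$, data with $(A,\phi_0)\in H^{k+1}$ and $(E,\phi_1)\in H^k$, $k\ge2$, that satisfy the constraint have a unique global solution, continuous in time with values in these spaces. In this gauge \eqref{MKG} is a symmetric hyperbolic system for $(A,\phi,F,D\phi)$ with quadratic nonlinearity. It therefore has finite speed of propagation, and its solutions depend continuously on the data in $H^2$. Our initial $A$ is only in $H^3_{loc}$, but cutting it off at a large radius preserves the constraint, so the result applies on every backward cone.

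Mollify $E^{df},H,\phi_0,\phi_1$ with a radial kernel and recompute $E^{cf}$. The new data converge in the norms $\cM$ and $\cE$, and the corresponding $F,\phi,D\phi$ converge locally uniformly. Hence we may assume that the solution is smooth.

Fix $T_*>0$. We work on the compact regions
\[
\cD_T=\{0\le t\le T,\ t+r\le T_*+2\},\qquad 0\le T\le T_*,
\]
and no constant will depend on $T$ or $T_*$. We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb S^2,d\om)$ at fixed $(t,r)$, with $\|\cdot\|=\|\cdot\|_2$. The symbol $\iint$ means integration over $\cD_T$ with respect to $dr\,dt=2\,du\,dv$. In Sections \ref{sec:prelim} and \ref{sec:energy}, implicit constants depend only on $\ga_0$.

Set
\[
\ga=1+\ga_0,\qquad \ep=\tfrac12\ga_0(1-\ga_0),\qquad \theta=(r/v_+)^\ep,\qquad w=\theta v_+^\ga r^{-1}.
\]
Then $\ga(1+\ep)<2$ and $1+2\ep\le\ga$. For $t\ge0$ we have $u_+\le v_+\le u_++r\le u_+r_+$ and $r\le2v_+$. It follows that
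\begin{equation}\label{weights}
v_+\approx u_++r,\qquad v_+^{2\ga}\les rv_+w^2,\qquad u_+^{1+\ep}\les\theta u_+^\ga\quad\text{if }r\ge1 .
\end{equation}
For a $1$-form $\xi$ and a $2$-form $G$ define
\[
[\xi]^2=|\xi_L|^2+|\slashed\xi|^2+\frac{u_+^2}{v_+^2}|\xi_{\Lb}|^2,\qquad [G]^2=|\a|^2+\rho^2+\si^2+\frac{u_+^2}{v_+^2}|\ab|^2 .
\]
Let $|\cdot|$ be the same expressions without the factor $u_+^2/v_+^2$, and let $\an{\Phi}^2=v_+^\ga[\Phi]^2+u_+^\ga|\Phi|^2$. Thus $\an{\Phi}^2$ gives the weight $u_+^\ga$ to $\ab$ or $\xi_{\Lb}$, and the weight $v_+^\ga$ to the other components.

Let $\cZ=\{\pa_\mu,\Om_{jk}\}$ and $(\iota_ZG)_\mu=Z^\nu G_{\nu\mu}$. Since rotations are tangent to the spheres, for $Z\in\cZ$ we have
\begin{equation}\label{contract}
|\Phi|\le r_+[\Phi],\qquad |\xi(Z)|\les r_+[\xi],\qquad [\iota_ZG]\les r_+[G],\qquad \an{\iota_ZG}\les r_+\an{G}.
\end{equation}

We write $\Lie_Z$ for the Lie derivative. On $\phi$, $D\phi$ and other fields that transform like them, it includes the term $iA(Z)$. For a word $I$ in $\cZ$, let $\Lie_I$ be the corresponding composition, and put
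\[
\phi_I=\Lie_I\phi,\quad\psi_I=r\phi_I,\quad V_I=\Lie_ID\phi,\quad F_I=\Lie_IF,\quad J_I=\Lie_IJ .
\]
The null components of $F_I$ are $\a_I,\ab_I,\rho_I,\si_I$.

The null decomposition commutes with $\Lie_\Om$, and $r|\nabb\xi|\les\sum_\Om|\Lie_\Om\xi|$ for functions and tangential $1$-forms. Apply $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ to the modulus of a scalar or of a null component $\xi$. This gives
\begin{equation}\label{sob}
\|\xi\|_4\les\|\xi\|+\sum_\Om\|\Lie_\Om\xi\|,\qquad \|\xi\|_\infty\les\|\xi\|_4+\sum_\Om\|\Lie_\Om\xi\|_4 ,
\end{equation}
with constants independent of $A$. So a product of two factors carrying at most two derivatives in total is bounded in $L^2(\mathbb S^2)$ by the product of their second order norms.

The same embeddings hold in three dimensions. Let $\mathcal R=[0,2]$ if $|x|\le2$, and $\mathcal R=[|x|-1,|x|]$ otherwise. For a $1$-form or $2$-form $\Phi$,
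\begin{equation}\label{sob3}
r_+^2\an{\Phi}^2(t,x)\les\sum_{|I|\le2}\int_{\mathcal R}\|\an{\Lie_I\Phi}\|^2\,r^2dr .
\end{equation}
Indeed, each of $u_+,v_+,r_+$ is comparable to a constant on $\mathcal R$. On the ball we use Cartesian components. On the shell $\mathcal R\times\mathbb S^2$ we use null components, noting that the frame is parallel along $\pa_r=\om^j\pa_j$.

The \textsl{current} of a closed $2$-form $G$ is $j_\mu=\pa^\nu G_{\mu\nu}$. Written in the null frame, the equation $dG=0$ and this definition are the familiar system \cite{CK}
\begin{equation}\label{maxwell}
\begin{aligned}
\nabla_{\Lb}(r\a)&=r(-\nabb\rho-{}^*\nabb\si+\slashed j),&\nabla_L(r\ab)&=r(\nabb\rho-{}^*\nabb\si+\slashed j),\\
L(r^2\rho)&=r^2(j_L-\nabb\cdot\a),&\Lb(r^2\rho)&=r^2(\nabb\cdot\ab-j_{\Lb}),\\
L(r^2\si)&=r^2\,\nabb\times\a,&\Lb(r^2\si)&=r^2\,\nabb\times\ab .
\end{aligned}
\end{equation}
Here ${}^*\nabb\si=(\nabb_2\si,-\nabb_1\si)$ and $\nabb\times\a=\nabb_1\a_2-\nabb_2\a_1$.

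\begin{lem}\label{lem:comm}
Let $|I|\le2$ and $Q(B,f)=-2iB^\mu D_\mu f-i(\pa^\mu B_\mu)f$. Below, $Y,Z\in\cZ$.
\begin{enumerate}
\item[(i)] $F_I$ is closed, and its current $J_I$ is a sum of terms $\Im(\phi_{I_1}\overline{V_{I_2}})$ with $|I_1|+|I_2|=|I|$.
\item[(ii)] $V_I-D\phi_I$ is a linear combination of terms $(\iota_ZF_{I_1})\phi_{I_2}$ with $|I_1|+|I_2|<|I|$.
\item[(iii)] $\Box_A\phi_I$ is a linear combination of terms $Q(\iota_ZF_{I_1},\phi_{I_2})$ with $|I_1|+|I_2|<|I|$ and, if $|I|=2$, of terms $(\iota_YF\cdot\iota_ZF)\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The fields in $\cZ$ are Killing, so (i) is the Leibniz rule. From $[D_\mu,D_\nu]=iF_{\mu\nu}$ we get
\begin{gather*}
\Lie_ZDf=DD_Zf+i(\iota_ZF)f,\qquad \Box_AD_Zf=D_Z\Box_Af+Q(\iota_ZF,f),\\
D_YQ(B,f)=Q(\Lie_YB,f)+Q(B,D_Yf)+2(B\cdot\iota_YF)f .
\end{gather*}
Also $\Lie_Y\iota_ZF=\iota_ZF_Y+\iota_{[Y,Z]}F$, and $[Y,Z]$ is zero or belongs to $\pm\cZ$. Iterating gives (ii) and (iii).
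\end{proof}

The next lemma separates the two classes of error terms.

\begin{lem}\label{lem:null}
For $|I|\le k\le2$ we have $|\Box_A\phi_I|\les S+P_k$, where
\begin{align*}
S&=\sum_{|I_1|+|I_2|\le2}[F_{I_1}]|\phi_{I_2}|+r_+\sum_{|I_1|+|I_2|\le1}[J_{I_1}]|\phi_{I_2}|+\big(r_+|F|+r^2|\si|\big)[F]|\phi|,\\
P_k&=\mathbf 1_{\{r\ge1\}}\Big(\sum_{|I_1|+|I_2|<k}\big(|\ab_{I_1}||D_L\psi_{I_2}|+|\a_{I_1}||D_{\Lb}\psi_{I_2}|\big)+\mathbf 1_{\{k=2\}}\,r|\a||\ab||r\phi|\Big).
\end{align*}
\end{lem}

\begin{proof}
Let $G$ be closed with current $j$ and null components $\a,\ab,\rho,\si$. Put $B=\iota_ZG$ and $\psi=rf$. We claim that
\begin{equation}\label{Qbound}
|Q(B,f)|\les\mathbf 1_{\{r\ge1\}}\big(|\ab||D_L\psi|+|\a||D_{\Lb}\psi|\big)+[G]\Big(|f|+\sum_{Y\in\cZ}|D_Yf|\Big)+r_+[j]|f| .
\end{equation}
We have $\pa^\mu B_\mu=j(Z)+\pa^\mu Z^\nu G_{\nu\mu}$, and $j(Z)$ contributes the last term by \eqref{contract}. For $r\le1$ the claim is clear, because $|G|\le2[G]$ and $\cZ$ contains the translations. Let $r\ge1$. If $Z$ is a translation, then
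\[
|B\cdot Df|\les[G]|Df|+|\ab|\big(|D_Lf|+|\D f|\big).
\]
Now use $r|D_Lf|\le|D_L\psi|+|f|$, $r|\D f|\le\sum_\Om|D_\Om f|$ and $r^{-1}|\ab|\les[G]$. If $Z=\Om_{jk}$, write
\[
Q(B,f)=-2ir^{-1}B\cdot D\psi-i\big(j(Z)-2G_{jk}+2r^{-1}G(\pa_r,Z)\big)f .
\]
The first term is at most a constant times $|\ab||D_L\psi|+|\a||D_{\Lb}\psi|+|\si|\sum_\Om|D_\Om f|$. In the second,
\[
G_{jk}-r^{-1}G(\pa_r,Z)=G(\pa_j-\om_j\pa_r,\pa_k-\om_k\pa_r)=O(|\si|).
\]
This proves \eqref{Qbound}.

It remains to bound $\iota_YF\cdot\iota_ZF$. If $Y$ is a translation, then $|F(Y,L)|\les[F]$, so
\[
|\iota_YF\cdot\iota_ZF|\les[F]|\iota_ZF|+|F|[\iota_ZF]\les r_+|F|[F].
\]
If $Y$ and $Z$ are both rotations, the product is $O(r^2|\a||\ab|+r^2\si^2)$, which is $O(|F|[F])$ for $r\le1$. The lemma now follows from Lemma \ref{lem:comm}(iii).
\end{proof}

\section{Energy method}\label{sec:energy}

To a smooth scalar field or closed $2$-form we attach three nonnegative functions $a,\ua,c$ of $(t,r)$. In both cases they satisfy
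\begin{equation}\label{pair}
\Lb a+r^{-2}L(r^2c)=e,\qquad L\ua+r^{-2}\Lb(r^2c)=\ue,\qquad a=\ua\ \text{ and }\ c=0\ \text{ at }r=0,
\end{equation}
where $e,\ue$ are error terms. A fourth function $b$ measures the local energy, and $\cI$ measures the data.

\subsection{Energy identities for the scalar field}

For a scalar field $f$, let $\psi=rf$ and
\begin{gather*}
a=\|D_L\psi\|^2,\quad\ua=\|D_{\Lb}\psi\|^2,\quad c=\|\D\psi\|^2,\quad b=\|r[Df]\|^2+\|f\|^2,\\
\cI[f]=\int_{t=0}r_+^\ga\big(|Df|^2+r^{-2}|f|^2\big)dx .
\end{gather*}
Note that $b\approx a+c+(u_+/v_+)^2\ua+\|f\|^2$. In the null frame,
\[
r\Box_Af=-D_{\Lb}D_L\psi+\D^2\psi+i\rho\psi=-D_LD_{\Lb}\psi+\D^2\psi-i\rho\psi .
\]
Multiply the first form by $2\overline{D_L\psi}$, take the real part and integrate over $\mathbb S^2$. Use $r^2\D^2=\sum_\Om D_\Om^2$, $r^2c=\sum_\Om\|D_\Om\psi\|^2$ and $[D_L,D_\Om]=iF(L,\Om)$. This gives the first identity in \eqref{pair}. The second is obtained in the same way with $D_{\Lb}\psi$. The errors satisfy
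\begin{equation}\label{escalar}
\begin{split}
|e|&\les\int_{\mathbb S^2}\big(|\rho||D_L\psi|+|\a||\D\psi|\big)|\psi|+r|\Box_Af||D_L\psi|\,d\om,\\
|\ue|&\les\int_{\mathbb S^2}\big(|\rho||D_{\Lb}\psi|+|\ab||\D\psi|\big)|\psi|+r|\Box_Af||D_{\Lb}\psi|\,d\om .
\end{split}
\end{equation}

\subsection{Energy identities for the Maxwell field}

For a closed $2$-form $G$ with current $j$ and null components $\a,\ab,\rho,\si$, let
\[
a=\|r\a\|^2,\quad\ua=\|r\ab\|^2,\quad c=\|r\rho\|^2+\|r\si\|^2,\quad b=\|r[G]\|^2,\quad\cI[G]=\int_{t=0}r_+^\ga|G|^2dx .
\]
Differentiate these using \eqref{maxwell}. The angular derivatives cancel after integration by parts on $\mathbb S^2$, and we obtain \eqref{pair} with
\begin{equation}\label{emaxwell}
e=2r^2\int_{\mathbb S^2}(\a\cdot\slashed j+\rho j_L)\,d\om,\qquad\ue=2r^2\int_{\mathbb S^2}(\ab\cdot\slashed j-\rho j_{\Lb})\,d\om .
\end{equation}

\subsection{The weighted energy estimate}

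For either kind of field $\Phi$, define
\begin{equation}\label{norm}
\cN[\Phi](T)=\cI[\Phi]+\sup_t\int\big(v_+^\ga(a+c)+u_+^\ga\ua\big)dr+\sup_u\int v_+^\ga a\,dv+\sup_v\int u_+^\ga\ua\,du+\iint wb .
\end{equation}
The line integrals are taken over the segments of constant $t$, $u$ or $v$ in $\cD_T$. If $\cI[\Phi]<\infty$, then $\cN[\Phi]$ is finite, continuous and nondecreasing in $T$.

\begin{prop}\label{prop:energy}
Assume that $\cI[G]$ and $\cI[f]$ are finite. If $G$ is closed with current $j$, then
\begin{equation}\label{EG}
\cN[G]\les\cI[G]+\iint rv_+w\,\|r[j]\|^2 .
\end{equation}
If $[F]|f|\les g_1$ and $|\Box_Af|\les g_1+g_2$ with $g_1,g_2\ge0$, then
\begin{equation}\label{Ef}
\cN[f]\les\cI[f]+\iint rv_+w\,\|rg_1\|^2+\iint u_+^{1+\ep}v_+^\ga\|rg_2\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Multiply the identities \eqref{pair} by weights $h$ and $\uh$ and add:
\begin{equation}\label{mult}
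\Lb(ha+\uh c)+L(\uh\,\ua+hc)-(\Lb h)a-(L\uh)\ua+\Big(\frac{2(h-\uh)}r-Lh-\Lb\,\uh\Big)c=he+\uh\,\ue .
\end{equation}
With $\tau=1+r+\ep t\approx v_+$ and a small constant $\eta>0$, we choose
\[
h=\tau^\ga+\tau^{\ga-\ep}r^\ep,\qquad\uh=\eta\Big(u_+^\ga+\int_v^\infty\frac{u_+^2}{v_+^2}\,w\,dv\Big),
\]
where the integral is taken at fixed $u$. Since $L\tau=1+\ep$, $\Lb\tau=\ep-1$ and $r\le\tau$, we have
\[
h\approx v_+^\ga,\qquad-\Lb h\gtrsim w,\qquad Lh\le\ga(1+\ep)h/r .
\]
By \eqref{weights} and $\ga<2$, the integral in $\uh$ is at most a constant times
\[
u_+^2\int_0^\infty(u_++s)^{\ga-2-\ep}s^{\ep-1}ds\approx u_+^\ga .
\]
Applying $\pa_u$ to its integrand produces a factor $O(u_+^{-1}+r^{-1})$, and $r$ increases along the line of integration. Hence
\[
\uh\approx\eta u_+^\ga,\qquad-L\uh=\eta(u_+/v_+)^2w,\qquad|\Lb\,\uh|\les\eta u_+^\ga(u_+^{-1}+r^{-1})\les\eta v_+^\ga/r .
\]
Because $\ga(1+\ep)<2$, we can fix $\eta$ so that $\uh\le h$ and the coefficient of $c$ in \eqref{mult} is $\gtrsim v_+^\ga/r\gtrsim w$.

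Integrate \eqref{mult} over the part of $\cD_T$ below a line of constant $t$, $u$ or $v$. The axis contributes $(h-\uh)a\ge0$ to the left side, and the fluxes through all future boundaries are nonnegative. We conclude that
\begin{equation}\label{basic}
\cN[\Phi]\les\cI[\Phi]+\iint\big(v_+^\ga|e|+u_+^\ga|\ue|\big),
\end{equation}
except that for a scalar field the term $\iint w\|f\|^2$ is still missing. To recover it, let $\tilde w=\tau^{\ga-\ep}r^{\ep-1}\approx w$. Then $rL\tilde w\le(\ga(1+\ep)-1)\tilde w$, so
\[
L\big(\tilde wr^{-1}\|\psi\|^2\big)+\big(2-\ga(1+\ep)\big)\tilde w\|f\|^2\le2\tilde w\|f\|a^{1/2}.
\]
The differentiated quantity vanishes on the axis, and its integral over $t=0$ is $\les\cI[f]$. Thus $\iint w\|f\|^2\les\cI[f]+\iint wa$, which completes the proof of \eqref{basic}.

Since $u_+^\ga\le v_+^\ga(u_+/v_+)$, the formulas \eqref{emaxwell} and \eqref{escalar} bound the integrand in \eqref{basic} by
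\[
v_+^\ga\|r[j]\|\,b^{1/2}\qquad\text{and}\qquad v_+^\ga\|rg_1\|\,b^{1/2}+\|rg_2\|\big(v_+^\ga a^{1/2}+u_+^\ga\ua^{1/2}\big)
\]
respectively. Apply the Cauchy-Schwarz inequality. For the terms containing $b$, use $v_+^{2\ga}\les rv_+w^2$. For the others, use $u_+^\ga v_+^{1+\ep}\le u_+^{1+\ep}v_+^\ga$ and
\[
\iint\big(u_+^{-1-\ep}v_+^\ga a+v_+^{-1-\ep}u_+^\ga\ua\big)\les\cN[f].
\]
Absorbing the resulting factor $\cN^{1/2}$ gives \eqref{EG} and \eqref{Ef}.
\end{proof}

The norm also controls the scalar field itself on each sphere.

\begin{lem}\label{lem:sphere}
At time $t$ we have $rv_+u_+^{\ga_0}\|f\|^2\les\cN[f](t)$.
\end{lem}

\begin{proof}
At $t=0$, integrating $\pa_r(rr_+^\ga\|f\|^2)$ from the origin gives $\|rf\|^2\les rr_+^{-\ga}\cI[f]$. In general, follow the outgoing segment back to $v=|u|$. This point lies on the axis, or on $t=0$ at radius $2|u|\le r$. Since $v-|u|\le r$,
\[
\|rf\|^2\les\|rf\|^2\big|_{v=|u|}+\cN[f](t)\int_{|u|}^vv_+^{-\ga}dv\les\cN[f](t)\,u_+^{-\ga_0}\min(1,r/u_+).
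\]
Finally, $\min(1,r/u_+)\approx r/v_+$ by \eqref{weights}.
\end{proof}

\section{Decay estimates for the solutions}\label{sec:decay}

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put
\[
F^q=q_0\,\chi(r-t)\,r^{-2}dt\wedge dr,\qquad\Fo_\emptyset=\Fo=F-F^q,\qquad\Fo_I=F_I\quad\text{for }|I|\ge1 .
\]
The form $F^q$ is closed and rotation invariant, so \eqref{sob} applies within the family $\Fo_I$. Its only null component is $\rho$, and $\iota_\Om F^q=0$. By \eqref{maxwell}, its current $j^q$ has only an $\Lb$ component. Therefore
\begin{equation}\label{charge}
|F^q|+|\iota_ZF^q|\les\frac{|q_0|}{r_+v_+},\qquad[j^q]\les|q_0|\,r^{-3}\,\mathbf 1_{\{1\le r-t\le2\}} .
\end{equation}
Define
\[
M=\sum_{|I|\le2}\cN[\Fo_I],\qquad N_k=\sum_{|I|\le k}\cN[\phi_I],\qquad N=N_2,\qquad N_{-1}=0 .
\]
These are evaluated at $T$ unless a time is shown. Throughout this section we assume
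\begin{equation}\label{BA}
M\le M_*,\qquad N\le1,\qquad|q_0|\le1,
\end{equation}
and implicit constants may depend on $M_*$. We use four functions of $(t,r)$, with all sums over $|I|\le2$:
\[
\fb=\sum\|[\Fo_I]\|,\quad\fd=\sum\big(\|[D\phi_I]\|+r^{-1}\|\phi_I\|\big),\quad\fm=\sum\|\phi_I\|,\quad\fj=\sum\|[J_I]\| .
\]
By \eqref{norm} and Lemma \ref{lem:sphere},
\begin{equation}\label{known}
\iint wr^2\fb^2\les1,\qquad\iint wr^2\fd^2\les N,\qquad rv_+u_+^{\ga_0}\fm^2\les N(t).
\end{equation}

\subsection{Pointwise bound for the Maxwell field}

\begin{prop}\label{prop:ptF}
On $\cD_T$ we have $r_+\an{F}\les1$ and $\|r^2\si\|\les1$.
\end{prop}

\begin{proof}
The first bound follows from \eqref{sob3}, the fixed time energies in $M$, and \eqref{charge}. By the last line of \eqref{maxwell},
\[
\|\pa_r(r^2\si)\|\les\sum_\Om\big(\|r\a_\Om\|+\|r\ab_\Om\|\big).
\]
Integrate from the origin at fixed $t$, and use the Cauchy-Schwarz inequality with $\int u_+^{-\ga}dr\les1$.
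\end{proof}

\subsection{Pointwise bound for the scalar field}

\begin{prop}\label{prop:ptphi}
On $\cD_T$ we have
\begin{gather}
r_+^2\an{D\phi}^2+r_+v_+u_+^{\ga_0}|\phi|^2\les N,\label{ptphi}\\
\sum_{|K|\le1}\|r_+\phi_K\|_4\les N^{1/2},\qquad\sum_{|I|\le2}\|[V_I]\|\les\fd+N^{1/2}\fb .\label{Vbound}
\end{gather}
\end{prop}

\begin{proof}
Let $\mathcal R$ be as in \eqref{sob3}. We first note that for $|I|\le2$,
\begin{equation}\label{local}
\int_{\mathcal R}\big(r^2\|\an{D\phi_I}\|^2+v_+^\ga\|\phi_I\|^2\big)dr\les N .
\end{equation}
The first term is bounded by the second and the fixed time energy. For $r\ge1$, \eqref{known} gives $v_+^\ga\fm^2\les Nr_+^{\ga_0}/r\les N$. For $\mathcal R=[0,2]$ we use Hardy's inequality $\int_0^2\|\phi_I\|^2dr\le4\int_0^2\|D_r\psi_I\|^2dr$. This proves \eqref{local}.

Taking words of translations in \eqref{local} controls $\phi$ and three covariant derivatives in $L^2(r\le2)$. Hence $|\phi|^2+|D\phi|^2\les Nv_+^{-\ga}$ for $r\le2$. This gives \eqref{ptphi} and the first bound in \eqref{Vbound} for $r\le2$. For $r\ge2$, that bound and the estimate for $|\phi|$ follow from \eqref{sob} and \eqref{known}.

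Now apply Lemma \ref{lem:comm}(ii), with \eqref{contract} and \eqref{charge}, and place both $\Fo_{I_1}$ and $r_+\phi_{I_2}$ in $L^4(\mathbb S^2)$. We obtain the second bound in \eqref{Vbound}, and in the same way
\[
\|\an{V_I}\|\les\|\an{D\phi_I}\|+N^{1/2}\sum_{|K|\le2}\|\an{\Fo_K}\|+v_+^{\ga/2}r^{-1}\fm .
\]
Insert this in \eqref{sob3} with $\Phi=D\phi$ and use \eqref{local}. This completes the proof of \eqref{ptphi}.
\end{proof}

\subsection{Energy decay for the Maxwell field}

Lemma \ref{lem:comm}(i), \eqref{sob} and \eqref{Vbound} give $\fj\les\fm(\fd+N^{1/2}\fb)$. By \eqref{known},
\begin{equation}\label{current}
\iint rv_+w\,r^2\fj^2\les N^2 .
\end{equation}

\begin{prop}\label{prop:M}
There are constants $C_0=C_0(\ga_0)$ and $C=C(\ga_0,M_*)$ such that
\[
M\le C_0\sum_{|I|\le2}\cI[\Fo_I]+C(N^2+q_0^2).
\]
\end{prop}

\begin{proof}
Apply \eqref{EG} to each $\Fo_I$ and use \eqref{current}. For $I=\emptyset$ the current has the additional term $-j^q$. By \eqref{charge} it contributes at most a constant times $q_0^2\int_1^\infty r^{\ga-3}dr$.
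\end{proof}

To estimate $P_k$ we need two mixed norms of the Maxwell field. With suprema taken in $\cD_T$, let
\[
m(v)=\sup_u\ \theta v_+^\ga\sum_{|I|\le1}\|r\a_I\|_4^2,\qquad\underline m(u)=\sup_v\ \theta u_+^\ga\sum_{|I|\le1}\|r\ab_I\|_4^2 .
\]

\begin{lem}\label{lem:mixed}
We have $\int m\,dv+\int\underline m\,du\les1$.
\end{lem}

\begin{proof}
Applying $W^{1,1}(\mathbb S^2)\subset L^2(\mathbb S^2)$ to $|\xi|^3$ gives $\|\xi\|_6^3\les\|\xi\|_4^2\|\xi\|_{H^1(\mathbb S^2)}$. For $X=L$ or $\Lb$ we have $|X\|\xi\|_4^4|\le4\|\xi\|_6^3\|\nabla_X\xi\|$. This yields the standard trace inequality
\[
\big|X\|\xi\|_4^2\big|\les\|\xi\|_{H^1(\mathbb S^2)}\|\nabla_X\xi\| .
\]
Let $|I|\le1$. By the definition of $\fb$ and the first line of \eqref{maxwell},
\[
\|r\a_I\|_{H^1(\mathbb S^2)}+\frac{u_+}{v_+}\|r\ab_I\|_{H^1(\mathbb S^2)}\les r\fb,\qquad\|\nabla_{\Lb}(r\a_I)\|+\|\nabla_L(r\ab_I)\|\les\fb+r\fj .
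\]
Moreover $\Lb\theta\le0$ and $|L\theta|\le\theta u_+/(rv_+)$. Using also $u_+^{\ga-1}v_+\le v_+^\ga$, we find that
\[
\Lb\big(\theta v_+^\ga\|r\a_I\|_4^2\big)\qquad\text{and}\qquad L\big(\theta u_+^\ga\|r\ab_I\|_4^2\big)
\]
are both bounded above by a constant times $wr^2(\fb^2+r^2\fj^2)$. The integral of this function over $\cD_T$ is $\les1$, by \eqref{known}, \eqref{current} and $r\le 2v_+$. Each null segment starts on the axis, where the differentiated quantities vanish, or on $t=0$, where their integrals in $r$ are $\les M$. Integrate along the segments, and then in the other null variable.
\end{proof}

\subsection{Energy decay for the scalar field}

Let $\kappa(t)=\int wr^2\fb^2\,dr$, the integral being over the slice of $\cD_T$ at time $t$. By \eqref{known}, $\int_0^T\kappa\,dt\les1$.

\begin{prop}\label{prop:N}
We have
\[
N(T)\les\sum_{|I|\le2}\cI[\phi_I]+\int_0^T\kappa(t)N(t)\,dt+\big(q_0^2+N(T)^2\big)N(T).
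\]
\end{prop}

\begin{proof}
For $|I|\le k\le2$, Lemma \ref{lem:null} allows us to apply \eqref{Ef} to $\phi_I$ with $g_1=S$ and $g_2=P_k$.

We begin with $S$. By \eqref{sob}, its first sum has $L^2(\mathbb S^2)$ norm $\les(\fb+|F^q|)\fm$. The same bound holds for its last term, because $\|r_+|F|+r^2|\si|\|\les1$ by Proposition \ref{prop:ptF} and the other two factors can be placed in $L^\infty(\mathbb S^2)$. The middle sum has norm $\les N^{1/2}\fj$ by \eqref{sob} and \eqref{Vbound}. With \eqref{charge} and $\fm\le r\fd$ we get
\[
\|S\|\les\fb\fm+|q_0|v_+^{-1}\fd+N^{1/2}\fj .
\]
Therefore \eqref{known} and \eqref{current} give
\begin{equation}\label{Sbound}
\iint rv_+w\,\|rS\|^2\les\int_0^T\kappa(t)N(t)\,dt+q_0^2N+N^3 .
\end{equation}

Next, $P_0=0$. For $k=1,2$ put
\[
a_k=\sum_{|K|<k}a[\phi_K]+N_0\sum_{|K|\le2}a[\Fo_K],
\]
and define $\ua_k$ in the same way from $\ua$. The flux terms in \eqref{norm} give
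\[
\sup_u\int v_+^\ga a_k\,dv+\sup_v\int u_+^\ga\ua_k\,du\les N_{k-1}.
\]
We claim that
\begin{equation}\label{Pclaim}
\|rP_k\|^2\les\sum_{|I|\le1}\big(\|r\ab_I\|_4^2\,a_k+\|r\a_I\|_4^2\,\ua_k\big).
\end{equation}
For the terms with $I_1=\emptyset$, place the Maxwell component in $L^\infty(\mathbb S^2)$ and use \eqref{sob}. The other terms occur only for $k=2$. Write $\psi=r\phi$. Lemma \ref{lem:sphere} gives $\|\psi\|^2\les N_0$, so
\[
\|r\a\|_\infty^2\|\psi\|^2\les a_2,\qquad\|r\ab\|_\infty^2\|\psi\|^2\les\ua_2 .
\]
The first of these handles the cubic term. Since $D_\Om D_L\psi=D_L\psi_\Om+iF(\Om,L)\psi$, and likewise for $\Lb$, they also give $\|D_L\psi\|_4^2\les a_2$ and $\|D_{\Lb}\psi\|_4^2\les\ua_2$. This handles the terms with $|I_1|=1$ and proves \eqref{Pclaim}.

The function $P_k$ is supported in $r\ge1$, where $u_+^{1+\ep}\les\theta u_+^\ga$. By \eqref{Pclaim} and Lemma \ref{lem:mixed},
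\begin{equation}\label{Pbound}
\iint u_+^{1+\ep}v_+^\ga\|rP_k\|^2\les\iint\big(\underline m(u)\,v_+^\ga a_k+m(v)\,u_+^\ga\ua_k\big)\les N_{k-1}.
\end{equation}

Let $\Xi$ be the right side of the inequality in the proposition. Then \eqref{Ef}, \eqref{Sbound} and \eqref{Pbound} show that $N_k\les\Xi+N_{k-1}$ for $k=0,1,2$. Since $N_{-1}=0$, we conclude that $N_2\les\Xi$.
\end{proof}

\section{Bootstrap argument}\label{sec:boot}

It remains to bound the initial norms and to justify \eqref{BA}. In this section implicit constants depend on $\cM$ and $\ga_0$, and $\cE\le1$. Note that $|q_0|\le\cE$.

\begin{lem}\label{lem:data}
For $|I|\le2$ we have $\cI[\Fo_I]\les1$ and $\cI[\phi_I]\les\cE$.
\end{lem}

\begin{proof}
\emph{Function spaces.} Let $Z^I$ denote products of the $\pa_j$ and $\Om_{jk}$, acting on Cartesian components. Let $\Lambda=(1+r^2)^{1/2}$ and
\[
\|g\|_{W_k}=\sum_{|I|\le k}\|r_+^{\ga/2}Z^Ig\|_{L^2(\mathbb{R}^3)},\qquad\|g\|_U=\sup_{n\in\mathbb N_0}\sum_{|I|\le2}\|r_+^{-1}Z^Ig\|_{L^2(n\le r\le n+1)} .
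\]
On the unit ball, and on each shell identified with $[0,1]\times\mathbb S^2$, these derivatives define the usual Sobolev norms, uniformly in $n$. In three dimensions $H^2\cdot H^k\subset H^k$ for $k\le2$, so $U\cdot W_k\subset W_k$. Clearly $\Lambda W_2\subset U$. We also have
\begin{equation}\label{potential}
\|\Lambda^{-1}g\|_{W_2}+\|\Lambda g\|_U\les\|\nabla g\|_{W_2}\qquad\text{for }g\in L^6 .
\end{equation}
The first term is bounded by Hardy's inequality and $|\Om g|\le r|\nabla g|$. For the second, integrate in $r$ from infinity to get $\|Z^Ig\|\les r^{-(1+\ga)/2}\|\nabla g\|_{W_2}$ for $r\ge1$.

The definitions of $\cM$ and $\cE$ omit some mixed derivatives. These are recovered from the identity
\[
\int r_+^\ga|\nabla\Om g|^2dx=\int\overline{\Om^2g}\,\dv(r_+^\ga\nabla g)\,dx .
\]
Hence $\|(E^{df},H)\|_{W_2}\les1$ and $\|(\nabla\phi_0,\phi_1)\|_{W_2}\les\cE^{1/2}$.

\emph{Spatial derivatives.} By \cite{St}, $\nabla^2\Delta^{-1}$ is bounded on $L^2(\mathbb{R}^3,r^sdx)$ for $|s|<3$. It commutes with translations and with rotations of tensors, so $\|\nabla A\|_{W_2}\les1$ at $t=0$. Thus \eqref{potential} applies to $A$ and $\phi_0$. It gives
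\[
\|D\phi(0)\|_{W_2}\les\cE^{1/2},\qquad\|\Lambda J_0(0)\|_{W_2}\les\cE .
\]
For the electric field we use the known estimate (compare \cite{Mc})
\begin{equation}\label{elliptic}
\|r_+^{\ga/2}\nabla\Delta^{-1}g\|_{L^2}\les\|r_+^{1+\ga/2}g\|_{L^2}\qquad\text{if }\int g\,dx=0 .
\end{equation}
To prove it, write $g=\dv X$ with $X(x)=-x\int_1^\infty g(\lambda x)\lambda^2d\lambda$. Since $\ga>1$, Minkowski's inequality gives $\|r^{\ga/2}X\|_{L^2}\les\|r^{1+\ga/2}g\|_{L^2}$, and we apply \cite{St} to $X$. The unweighted bound $\|\nabla\Delta^{-1}g\|_{L^2}\les\|rg\|_{L^2}$ is dual to Hardy's inequality. Together these give \eqref{elliptic}.

At $t=0$, the electric part of $\Fo$ is $E^{df}+\nabla\Delta^{-1}g$ with $g=J_0-q_0\chi'(r)r^{-2}$. Every $Z^Ig$ with $|I|\le2$ has integral zero. By \eqref{elliptic}, $\|\Fo(0)\|_{W_2}\les1$.

\emph{Time derivatives.} Use the gauge $A_0=0$ and let $V=D\phi$. Say that $g\in\cW_k$ if $\pa_t^lg(0)\in W_{k-l}$ for $l\le k$, and that $g\in\mathcal U$ if $g(0),\pa_tg(0)\in U$. Then $\mathcal U\cdot\cW_k\subset\cW_k$ for $k\le1$. Since $\pa_tA=E$ and $\pa_t\phi=\phi_1$ initially, we have
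\[
\Lambda A,\ \Lambda\phi,\ \Lambda^2F^q\in\mathcal U,\qquad\Lambda^{-1}\phi\in\cW_1 .
\]
In particular, the covariant $\Lie_Z$ maps $\cW_k$ to $\cW_{k-1}$ for $k=1,2$. Up to constant coefficients and complex conjugation, the equations read
\[
\pa_t\Fo=\nabla\Fo+\phi V+j^q,\qquad\pa_tV=\nabla V+AV+F\phi ,
\]
where $j^q$ is smooth and compactly supported in $x$. They show first that $\pa_t(\Fo,V)(0)\in W_1$, and then that $\Fo,V\in\cW_2$. Also $\Lie_ZF^q\in\cW_1$, since it vanishes for rotations and decays like $r^{-3}$ for translations. Hence $\Fo_I,V_I\in\cW_{2-|I|}$.

It follows that $(\iota_YF)\phi\in\cW_1$ and $(\iota_YF_Z)\phi\in\cW_0$. Consequently
\[
(\iota_YF)\phi_Z=\Lie_Z\big((\iota_YF)\phi\big)-\big(\iota_YF_Z+\iota_{[Z,Y]}F\big)\phi\in\cW_0 .
\]
Lemma \ref{lem:comm}(ii) now gives $D\phi_I\in\cW_0$. Each term in $V_I$ and $D\phi_I$ contains a factor of $\phi$ or $V$, so their norms are $\les\cE^{1/2}$.

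Finally, consider the term $r^{-2}|\phi_I|^2$ in $\cI[\phi_I]$. On $r\ge1$ it is controlled by $\cE$ if $I=\emptyset$, and otherwise by $|\phi_{ZK}|\les r_+|D\phi_K|$. On $r\le1$ we use in addition Hardy's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lem:data} we can choose $M_*$, depending only on $\cM$ and $\ga_0$, with
\[
M_*\ge2+M(0)+C_0\sum_{|I|\le2}\cI[\Fo_I] .
\]
Let $0<\delta\le1$ and $\cE\le\delta$, and suppose that for some $T\le T_*$,
\begin{equation}\label{boot}
M(T)\le M_*,\qquad N(T)\le\delta .
\end{equation}
Then \eqref{BA} holds up to time $T$. Proposition \ref{prop:M} gives $M(T)\le M_*-2+C\delta^2$. Proposition \ref{prop:N} and Lemma \ref{lem:data} give, for every $T'\le T$,
\[
N(T')\le C\cE+C\int_0^{T'}\kappa(t)N(t)\,dt+C\delta^2N(T').
\]
Fix $\delta$ so that $C\delta^2\le\frac12$. Then $M(T)\le M_*-1$, and Gronwall's inequality yields $N(T)\le C'\cE$, where $C'$ depends only on $\cM$ and $\ga_0$.

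Since also $N(0)\les\cE$, we can choose $\ep_0\le\delta$ so that, for $\cE<\ep_0$, \eqref{boot} holds at $T=0$ and $C'\cE\le\delta/2$. Both inequalities in \eqref{boot} are then improved, so by continuity they hold up to $T_*$, with $N(T_*)\le C'\cE$. As $T_*$ is arbitrary, Propositions \ref{prop:ptF} and \ref{prop:ptphi} give \eqref{T1}, \eqref{T2} and \eqref{T3}.

We now deduce the remaining statements. From \eqref{T3} and $v_+\le u_+r_+$ we get $|\phi|^2\les\cE v_+^{-\ga}$. So \eqref{T2} also holds with $r_+D\phi$ replaced by $D(r\phi)$. On $r\ge t+2$ we have $r^2|q_0r^{-2}|^2\les v_+^{-\ga}$, so subtracting the charge does not affect the bound for $\rho$. For $r\ge2$ it remains to use
\[
r^pv_+^{-\ga}\les u_+^{p-\ga}\quad(0\le p\le\ga),\qquad r^{p-1}v_+^{-1}\les u_+^{p-2}\quad(1\le p\le2).
\]
For $r\le2$ we use $u_+\approx v_+\approx1+t$.
\end{proof}

\end{document}
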